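\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[square,comma]{natbib}
\usepackage{hyperref}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The asymmetric traveling salesman path LP has polylogarithmic integrality ratio \\ for any number of salesmen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of visiting all $n$ vertices of a weighted digraph by exactly $k$ walks from $s$ to $t$.
All previous bounds on the integrality ratio of its classical LP relaxation, and all previous polynomial-time
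approximation guarantees, grow at least linearly with $k$.
We prove the bound $O(\log n\log\log n)$ for both, for every $k$.

For node-weighted instances we prove the bound $4$, again for every $k$.
This improves on the known bounds even for a single salesman.
Here the algorithm does not solve the LP: it orders the vertices using shortest paths and strongly connected components,
and then computes one minimum-cost flow.
\end{abstract}

\section{Introduction}

An instance of the asymmetric traveling salesman path problem with $k$ salesmen ($k$-ATSPP) consists of a digraph $G=(V,E)$
with $n$ vertices, costs $c:E\to\mathbb{R}_{\ge 0}$, two distinct vertices $s$ and $t$, and an integer $k\ge 1$.
The task is to find exactly $k$ walks from $s$ to $t$, of minimum total cost, such that each vertex lies on at least one of them.
The number $k$ is part of the input.

The case $k=1$ is the asymmetric traveling salesman path problem (ATSPP).
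For closed tours (ATSP), \cite{SveTV20} proved that the standard LP relaxation has constant integrality ratio,
and \cite{KohTV20} transferred this to ATSPP.
The best known upper bound is now about $12.26$ for both problems (\cite{HajY26}).

Much less is known for many salesmen.
\cite{FriSS13} gave an $O(k^2\log n)$-approximation algorithm.
\cite{Fri13} improved the guarantee to $O(k\log n)$, and very recently \cite{ChrT26} obtained $O(k)$; both compare to the LP.
The last two papers also show that the factor $k$ can be replaced by $O(\frac{1}{\varepsilon})$ if one may use $(1+\varepsilon)k$ walks.
However, one additional walk can make an expensive instance free, so this says nothing about solutions with exactly $k$ walks.
As $k$ can be linear in $n$, no guarantee sublinear in $n$ was known.
In this paper we give a polylogarithmic guarantee that does not depend on $k$ at all.

It is essential that all walks have the same endpoints.
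If each salesman has a prescribed pair of endpoints, it is NP-hard even to decide feasibility (\cite{Fri13}).

\subsection{The linear programming relaxation}

It will be convenient to treat a slightly more general linear program.
Let $R\subseteq V$ be a nonempty set of \emph{roots}, and let $b\in\mathbb{Z}^V$. Consider
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\ c(x) \\
\text{s.t.} && x(\delta^+(v))-x(\delta^-(v)) &= b(v) && \text{for } v\in V\\
 && x(\delta^+(U)) &\ge 1 && \text{for } \emptyset\ne U\subseteq V\setminus R\\
 && x_e &\ge 0 && \text{for } e\in E.
\end{aligned}
\tag{ROOTED LP}
\end{equation}
As usual, $\delta^+(U)$ and $\delta^-(U)$ are the sets of edges leaving and entering $U$,
$x(F)$ abbreviates $\sum_{e\in F}x_e$, and $c(x)$ abbreviates $\sum_e c(e)x_e$.
A nonnegative vector that satisfies the equations is a \emph{$b$-flow}.
An integral $b$-flow is feasible if and only if every vertex can reach a root along its edges.
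We write $\lp$ for the optimum value and $\opt$ for the minimum cost of an integral solution, and we assume throughout
that the LP is feasible.

The classical relaxation of $k$-ATSPP is the case $R=\{s,t\}$, $b(s)=k$, $b(t)=-k$, and $b(v)=0$ for all other $v$.
Adding $k$ copies of $(t,s)$ to an integral solution gives a connected Eulerian multigraph,
and deleting them from an Eulerian walk leaves $k$ walks from $s$ to $t$ that visit all vertices.
Conversely, any such walks form an integral solution.
The \emph{integrality ratio} of a class of instances is the supremum of $\opt/\lp$ over its members with $\lp>0$.
It is at least $2$ already for $k=1$ (see \cite{FriGS16}).
With $b=0$ we obtain the standard relaxation of ATSP if $|R|=1$, and that of its multi-depot version otherwise.

\subsection{Our results and techniques}

Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is that every instance of $k$-ATSPP satisfies
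\[
\opt\ \le\ \bigl(1+16\,\ln(2n)\,\ln\log_2(2n)\bigr)\cdot\lp ,
\]
and that $k$ walks of total cost $O(\log n\log\log n)\cdot\lp$ can be found in polynomial time.
In fact, we pay the polylogarithmic factor only on the most expensive circulation contained in the LP solution.
The rest of the LP solution is paid for once.

\cite{KohTV20} and \cite{Fri13} first compute too many walks and then merge them.
\cite{ChrT26} control the number of walks directly, but the additional cost of their solution is proportional to the sum
of the dual variables of the cut constraints, and they show that this sum can be of order $k\cdot\lp$.
We do not merge walks, and we use neither these dual variables nor an algorithm for ATSP.

Instead we look for a good order of the vertices.
Once an order is fixed, we can require every vertex to send one unit of flow directly to a root or to an earlier vertex.
This implies the cut constraints, and it defines a minimum-cost flow problem.
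Hence it suffices to turn the LP solution into a \emph{fractional} flow with this property.
We do so one vertex at a time, and only by adding closed walks and taking shortcuts, so the number of salesmen never changes.
An expensive cycle that the LP solution uses with a small value can thus be repaired at a proportionally small cost.

In Section~\ref{sec:ratio} we bound the cost of this procedure in terms of prices on the edges.
The prices must be such that every strongly connected subgraph contains an edge whose price is at least its round-trip diameter.
The main point is that, for a suitable order, each edge is charged in only one step.
In Section~\ref{sec:prices} we construct cheap prices by the ball-growing technique of \cite{Sey95},
in the recursive form of \cite{EveNRS00}.

In Section~\ref{sec:nodeweighted} we choose the order differently and obtain the bound $4$ for node-weighted instances,
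for every $k$ and also for ATSP.
For unit weights, the best known bounds on the integrality ratio were $3+2\sqrt2\approx5.83$ for ATSP (\cite{Vyg26})
and $5+2\sqrt2\approx7.83$ for ATSPP and $k$-ATSPP (\cite{ChrT26}).
For unit-weight ATSPP, \cite{Li26} obtained the approximation ratio $3+2\sqrt2+\varepsilon$, though not with respect to the LP.

Two further ingredients have predecessors.
Rerouting one unit of the flow across a cut through a single vertex, in order to exploit the integrality of flows, goes back to \cite{Sve15}.
Paying for connecting paths by the weight of a longest shortest path, as we do in Section~\ref{sec:nodeweighted},
resembles the backbone constructions of \cite{SveTV20} and \cite{TraV22}.

We do not obtain a constant bound for general costs and unbounded $k$.
Whether there is one remains open, as do the exact integrality ratios for ATSP and ATSPP.

\section{Preliminaries}

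We may assume that $n\ge2$ and that $G$ has no loops or parallel edges.
Let $W:=V\setminus R$. For $U\subseteq V$, let $E[U]$ be the edge set of the induced subgraph $G[U]$.
A \emph{sink component} of a digraph is the vertex set of a strongly connected component that no edge leaves.

Let $d(v,w)$ be the distance from $v$ to $w$ in $(G,c)$, and let
\[
r(v,w)\ :=\ d(v,w)+d(w,v)
\]
be the \emph{round-trip distance}.
We will work with flows on the edge set $\bar E:=\{(v,w)\in V\times V: d(v,w)<\infty\}$, with costs $d$.
It contains $E$, and it contains a loop of cost zero at every vertex. Loops belong to no cut and only serve to avoid case distinctions.
Vectors indexed by $E$ or $\bar E$ are extended by zeros to all other pairs. Note that $d(x)\le c(x)$ for $x\in\mathbb{R}^E_{\ge0}$.

For a sequence $v_1,v_2,\ldots$ of distinct vertices of $W$, we write $R_0:=R$ and $R_i:=R\cup\{v_1,\ldots,v_i\}$.

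\begin{proposition}\label{prop:rounding}
Let $v_1,\ldots,v_m$ be an order of $W$. Suppose that there is a $b$-flow $z$ on $\bar E$ with
\begin{equation}\label{eq:compatible}
z(\{v_i\}\times R_{i-1})\ \ge\ 1\qquad\text{for } i=1,\ldots,m.
\end{equation}
Then \eqref{eq:lp} has an integral solution of cost at most $d(z)$.
Given only the instance and the order, such a solution can be found by shortest path computations and one minimum-cost flow computation.
\end{proposition}

\begin{proof}
Modify $(V,\bar E)$ as follows. For each $i$, add a vertex $v_i'$ and an edge $(v_i,v_i')$ with cost $0$ and lower bound $1$,
and replace every edge $(v_i,w)$ with $w\in R_{i-1}$ by an edge $(v_i',w)$ of the same cost. Set $b(v_i'):=0$.
The feasible $b$-flows in this network correspond to the $b$-flows on $\bar E$ that satisfy \eqref{eq:compatible}, with equal costs.
Since $b$ and the lower bounds are integral and the costs are nonnegative, there is an integral minimum-cost flow.
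It costs at most $d(z)$.

Regard this flow as a multiset of edges of $\bar E$, and replace each edge by a shortest path in $G$.
We get an integral $b$-flow in $G$ of the same cost, in which each $v_i$ can reach a vertex of $R_{i-1}$.
By induction on $i$, each $v_i$ can reach a root.
\end{proof}

\section{Bounding the integrality ratio by edge prices}\label{sec:ratio}

We build the order and the flow $z$ simultaneously.
At any time, a part $a$ of the flow is responsible for connectivity, while $z-a$ is needed only for flow conservation.

\begin{definition}
A \emph{partial solution} $(Q,z,a)$ consists of a set $Q=R_j$, given by a (possibly empty) sequence $v_1,\ldots,v_j$ of distinct vertices of $W$,
and vectors $z,a\in\mathbb{R}^{\bar E}$ such that
\begin{enumerate}[(i)]
\item $z$ is a $b$-flow and $0\le a\le z$;
\item $a(\{v_i\}\times R_{i-1})\ge 1$ for $i=1,\ldots,j$;
\item $a(\delta^+(U))\ge1$ for all $\emptyset\ne U\subseteq V\setminus Q$.
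\end{enumerate}
\end{definition}

If $x$ is feasible for \eqref{eq:lp}, then $(R,x,x)$ is a partial solution.
Once $Q=V$, Proposition~\ref{prop:rounding} applies.
The next lemma describes how we enlarge $Q$.
In this section the path $P$ will always be a single vertex; longer paths are used in Section~\ref{sec:nodeweighted}.

\begin{lemma}\label{lem:step}
Let $(Q,z,a)$ be a partial solution. Suppose we are given
\begin{itemize}
\item a path $P$ in $G[V\setminus Q]$ from a vertex $p$ to a vertex $q$, possibly with $p=q$;
\item a vector $f$ with $0\le f\le a$ and $f(\bar E)=1$ whose support is contained in $(V\setminus Q)\times Q$;
\item a set $F\subseteq E[V\setminus Q]$.
\end{itemize}
Suppose that
\begin{equation}\label{eq:stepcost}
\Delta\ :=\ c(P)\ +\!\sum_{e=(u,w):\,f_e>0}\! f_e\,\bigl(d(u,p)+d(q,u)\bigr)\ +\!\sum_{e=(u,w)\in F:\,a_e>0}\! a_e\, r(u,p)
\end{equation}
is finite. Then there is a partial solution $(Q',z',a')$ with $Q'=Q\cup V(P)$ and $d(z')\le d(z)+\Delta$.
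Its sequence arises by appending the vertices of $P$ in reverse order.
For every $e\in\bar E$ with both endpoints outside $Q'$, we have $a'_e=0$ if $e\in F$ and $a'_e=a_e$ otherwise.
\end{lemma}

\begin{proof}
Let $\chi^e$ denote the unit vector of a pair $e$, and let $\chi^P$ be the incidence vector of the edges of $P$.
We divert the flow $f$ through $P$, which means adding the vector
\[
g\ :=\ \chi^P+\sum_{e=(u,w)} f_e\,\bigl(\chi^{(u,p)}+\chi^{(q,w)}-\chi^{e}\bigr)
\]
to both $z$ and $a$.
Moreover, for each $e=(u,w)\in F$ we send $a_e$ units from $u$ to $p$ and back, and we let the new flow on $(u,p)$ take over the role of $e$ in $a$.
Formally,
\begin{align*}
z' \ &:=\ z+g+\sum_{e=(u,w)\in F}a_e\,\bigl(\chi^{(u,p)}+\chi^{(p,u)}\bigr),\\
a' \ &:=\ a+g+\sum_{e=(u,w)\in F}a_e\,\bigl(\chi^{(u,p)}-\chi^{e}\bigr).
\end{align*}
All pairs that receive flow belong to $\bar E$ because $\Delta$ is finite.

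Since $f(\bar E)=1$, the vector $g$ satisfies flow conservation at every vertex. Hence $z'$ is a $b$-flow.
We have $a'\ge0$ because $f\le a$ and $F$ is disjoint from the support of $f$.
Furthermore, $z'-a'\ge z-a\ge0$. This shows (i).

No edge with tail in $Q$ is changed.
The first new vertex $q$ satisfies $a'(\{q\}\times Q)\ge f(\bar E)=1$.
For every other vertex of $P$, the edge to its successor on $P$ has $a'$-value at least $1$, and this successor comes earlier in the sequence.
This shows (ii).

Whenever we subtract some amount from an edge $(u,w)$, we add the same amount to $(u,p)$.
If $u\in U\subseteq V\setminus Q'$, then $(u,p)\in\delta^+(U)$.
Thus $a'(\delta^+(U))\ge a(\delta^+(U))$ for all $U\subseteq V\setminus Q'$, which shows (iii).

The bound on $d(z')$ follows from $d(q,w)-d(u,w)\le d(q,u)$.
Finally, apart from the edges of $F$, all pairs that we change have an endpoint in $Q'$.
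\end{proof}

We now define the prices by which we will pay for these steps.

\begin{definition}
A function $\lambda:E[W]\to\mathbb{R}_{\ge0}$ is a \emph{sufficient price function} if the following holds for every $\theta\ge0$:
whenever $u$ and $v$ lie in the same strongly connected component of $\bigl(W,\{e\in E[W]:\lambda(e)\le\theta\}\bigr)$,
we have $r(u,v)\le\theta$.
We write $\lambda(x):=\sum_{e\in E[W]}\lambda(e)x_e$.
\end{definition}

The following is our main lemma.

\begin{lemma}\label{lem:main}
Let $x$ be a feasible solution to \eqref{eq:lp}, and let $\lambda$ be a sufficient price function.
Then we can compute in polynomial time an integral solution of cost at most $c(x)+2\lambda(x)$.
\end{lemma}

\begin{proof}
We start with the partial solution $(R,x,x)$ and apply Lemma~\ref{lem:step} until $Q=V$, adding one vertex in each step.

Let $(Q,z,a)$ be the current partial solution.
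Let $H$ be the digraph on $V\setminus Q$ whose edges are the pairs $e$ with both endpoints in $V\setminus Q$ and $a_e>0$.
By the last statement of Lemma~\ref{lem:step}, every edge $e$ of $H$ belongs to $E[W]$ and satisfies $a_e=x_e$.
Let $\theta_0:=0$, and let $\theta_1<\dots<\theta_l$ be the distinct positive prices of edges of $H$.
Let $H_j$ consist of all vertices of $H$ and its edges of price at most $\theta_j$. So $H_l=H$.

Choose a sink component $X_l$ of $H_l$. For $j=l-1,\ldots,0$, choose a sink component $X_j$ of $H_j[X_{j+1}]$.
Then $X_0\subseteq X_1\subseteq\dots\subseteq X_l$, each $H_j[X_j]$ is strongly connected,
and by downward induction no edge of $H_j$ leaves $X_j$.
Let $p\in X_0$, and let $P$ consist of $p$ alone. As $\lambda$ is sufficient,
\begin{equation}\label{eq:close}
r(u,p)\ \le\ \theta_j\qquad\text{for all } j\in\{0,\ldots,l\}\text{ and }u\in X_j.
\end{equation}

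Define
\[
F\ :=\ \bigl\{e=(u,w)\in E(H):\ u\in X_j\text{ and }\lambda(e)>\theta_j\text{ for some }j\bigr\}.
\]
By \eqref{eq:close}, we have $r(u,p)\le\lambda(e)$ for every $e=(u,w)\in F$.
Hence the last sum in \eqref{eq:stepcost} is at most $\sum_{e\in F}\lambda(e)x_e$.

It remains to choose $f$. Let $\alpha_j:=a(X_j\times Q)$.
An edge $e\in\delta^+(X_j)$ with $a_e>0$ either ends in $Q$ or is an edge of $H$.
In the second case it is not an edge of $H_j$, so its price exceeds $\theta_j$ and it belongs to $F$.
Therefore (iii), applied to $X_j$, yields
\begin{equation}\label{eq:deficit}
1-\min\{1,\alpha_j\}\ \le\ x\bigl(\{e\in F:\lambda(e)>\theta_j\}\bigr).
\end{equation}
In particular $\alpha_l\ge1$.
We take $f\le a$ greedily, first from $X_0\times Q$, then from $(X_1\setminus X_0)\times Q$, and so on, until its total value is $1$.
Then $f(X_j\times Q)=\min\{1,\alpha_j\}$ for all $j$.
Using \eqref{eq:close} and then \eqref{eq:deficit}, we get
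\begin{align*}
\sum_{e=(u,w):\,f_e>0} f_e\,r(u,p)
\ &\le\ \sum_{j=0}^{l-1}(\theta_{j+1}-\theta_j)\cdot f\bigl((X_l\setminus X_j)\times Q\bigr)\\
\ &=\ \sum_{j=0}^{l-1}(\theta_{j+1}-\theta_j)\cdot\bigl(1-\min\{1,\alpha_j\}\bigr)\\
\ &\le\ \sum_{j=0}^{l-1}(\theta_{j+1}-\theta_j)\cdot x\bigl(\{e\in F:\lambda(e)>\theta_j\}\bigr)
\ =\ \sum_{e\in F}\lambda(e)x_e .
\end{align*}
Since $c(P)=0$ and $q=p$, Lemma~\ref{lem:step} adds $p$ to $Q$ at cost $\Delta\le2\sum_{e\in F}\lambda(e)x_e$.

After this step, the edges of $F$ never belong to $H$ again. So the sets $F$ of different steps are disjoint,
and the final flow $z$ satisfies $d(z)\le c(x)+2\lambda(x)$.
The order is determined by the graphs $H$ and the prices, and can thus be computed in polynomial time.
Proposition~\ref{prop:rounding} completes the proof.
\end{proof}

\section{Bounding the prices}\label{sec:prices}

Fix a feasible solution $x$ to \eqref{eq:lp}.
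In this section we assume that $x_e>0$ for all $e\in E$; the other edges can be deleted.
We will bound the prices in terms of
\[
\cyc(x)\ :=\ \max\bigl\{c(h):\ h\text{ is a circulation in }G[W]\text{ with }0\le h\le x\bigr\}\ \le\ c(x).
\]
By LP duality, there are $\pi:W\to\mathbb{R}$ and $\ell:E[W]\to\mathbb{R}_{\ge0}$ with
$\ell(v,w)\ge c(v,w)+\pi(v)-\pi(w)$ for all $(v,w)\in E[W]$ and $\sum_{e\in E[W]}\ell(e)x_e=\cyc(x)$.
In particular, the cost of any closed walk in $G[W]$ is at most its $\ell$-length.

For $U\subseteq W$ such that $G[U]$ is strongly connected, let $D(U)$ be the maximum distance from one vertex to another in $(G[U],\ell)$. Then
\begin{equation}\label{eq:roundtrip}
r(u,v)\ \le\ 2D(U)\qquad\text{for all }u,v\in U.
\end{equation}
If $\cyc(x)=0$, then $\ell=0$, and $\lambda=0$ is a sufficient price function by \eqref{eq:roundtrip}.
So assume now that $\mu:=\frac1n\cyc(x)$ is positive. For $\emptyset\ne U\subseteq W$ define
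\[
\vol(U):=\mu|U|+\sum_{e\in E[U]}\ell(e)x_e
\qquad\text{and}\qquad
\Phi(U):=\vol(U)\,\ln\frac{\vol(U)}{\mu}.
\]
We have $\mu\le\vol(U)\le 2n\mu$, and hence
\begin{equation}\label{eq:phirange}
0\ \le\ \Phi(U)\ \le\ 2\ln(2n)\cyc(x).
\end{equation}
If $U_1,\ldots,U_j$ is a partition of $U$ into nonempty sets, then $\sum_i\vol(U_i)\le\vol(U)$, which implies
\begin{equation}\label{eq:superadditive}
\sum_{i=1}^j\Phi(U_i)\ \le\ \Phi(U).
\end{equation}
Let $\kappa:=2\ln\log_2(2n)$. The next lemma is a version of the ball-growing argument of \cite{Sey95} and \cite{EveNRS00}.
We include a proof with explicit constants.

\begin{lemma}\label{lem:cut}
Let $U\subseteq W$ be such that $G[U]$ is strongly connected and $D(U)>0$. Then there is a set $\emptyset\ne S\subsetneq U$ with
\begin{equation}\label{eq:cut}
D(U)\cdot x\bigl(S\times(U\setminus S)\bigr)\ \le\ \kappa\,\bigl(\Phi(U)-\Phi(S)-\Phi(U\setminus S)\bigr).
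\end{equation}
\end{lemma}

\begin{proof}
Write $D:=D(U)$ and $M:=\vol(U)$.
Choose a vertex $u\in U$ from which some vertex has distance $D$ in $(G[U],\ell)$, and let $\varphi(v)$ be the distance from $u$ to $v$ in this graph.
For $\tau\in[0,D)$, the set $S_\tau:=\{v\in U:\varphi(v)\le\tau\}$ is a nonempty proper subset of $U$.
Let $C_\tau$ be the set of edges from $S_\tau$ to $U\setminus S_\tau$, and define
\[
\gamma(\tau)\ :=\ \frac1M\Bigl(\vol(S_\tau)+\sum_{e=(v,w)\in C_\tau}x_e\,\bigl(\tau-\varphi(v)\bigr)\Bigr).
\]
For $e=(v,w)\in C_\tau$ we have $0\le\tau-\varphi(v)\le\varphi(w)-\varphi(v)\le\ell(e)$. This has two consequences.
First,
\begin{equation}\label{eq:sandwich}
\mu\le\vol(S_\tau)\le\gamma(\tau)M
\qquad\text{and}\qquad
\mu\le\vol(U\setminus S_\tau)\le(1-\gamma(\tau))M,
\end{equation}
and so $\frac1{2n}\le\gamma(\tau)\le1-\frac1{2n}$.
Second, $\gamma$ is nondecreasing: it can only jump upwards at the finitely many points where $S_\tau$ changes,
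and elsewhere it has derivative $x(C_\tau)/M$.

Let $\eta(y):=y\ln\frac1y+(1-y)\ln\frac1{1-y}$ for $0<y<1$.
As $y\mapsto y\ln\frac y\mu$ is increasing for $y\ge\mu$, \eqref{eq:sandwich} implies
\[
\Phi(U)-\Phi(S_\tau)-\Phi(U\setminus S_\tau)\ \ge\ M\cdot\eta(\gamma(\tau)).
\]
Suppose that every set $S_\tau$ violates \eqref{eq:cut}.
Then $\gamma'(\tau)/\eta(\gamma(\tau))>\kappa/D$ for all but finitely many $\tau\in[0,D)$.
Integrating, and using the monotonicity of $\gamma$ and the symmetry of $\eta$, we obtain
\[
\kappa\ <\ \int_0^D\frac{\gamma'(\tau)}{\eta(\gamma(\tau))}\,\mathrm{d}\tau
\ \le\ \int_{\frac1{2n}}^{1-\frac1{2n}}\frac{\mathrm{d}y}{\eta(y)}
\ \le\ 2\int_{\frac1{2n}}^{\frac12}\frac{\mathrm{d}y}{y\ln\frac1y}
\ =\ 2\bigl(\ln\ln(2n)-\ln\ln2\bigr)\ =\ \kappa,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:prices}
There is a sufficient price function $\lambda$ with $\lambda(x)\le4\kappa\ln(2n)\cyc(x)$.
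\end{lemma}

\begin{proof}
We have already dealt with the case $\cyc(x)=0$.
Otherwise start with $\lambda=0$, and process the vertex set $U$ of every strongly connected component of $G[W]$ as follows.
If $D(U)=0$, do nothing.
If $D(U)>0$, take $S$ from Lemma~\ref{lem:cut} and set $\lambda(e):=2D(U)$ for all edges $e$ from $S$ to $U\setminus S$.
Then recursively process the vertex sets of the strongly connected components of $G[S]$ and of $G[U\setminus S]$; we call them the \emph{children} of $U$.
The price of each edge is set at most once, because afterwards its endpoints lie in different sets.

To see that $\lambda$ is sufficient, let $\theta\ge0$, and let $Z$ be the vertex set of a strongly connected component of
$\bigl(W,\{e\in E[W]:\lambda(e)\le\theta\}\bigr)$.
Since $G[Z]$ is strongly connected, some processed set contains $Z$. Let $U$ be a minimal one.
By \eqref{eq:roundtrip} it suffices to show $2D(U)\le\theta$, so assume $D(U)>0$.
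If $Z$ were contained in $S$ or in $U\setminus S$, it would be contained in a child of $U$.
Hence $Z$ meets both sets, and so there is an edge from $S$ to $U\setminus S$ of price at most $\theta$.
Its price is $2D(U)$.

By \eqref{eq:cut} and \eqref{eq:superadditive}, processing a set $U$ with $D(U)>0$ increases $\lambda(x)$ by at most
\[
2\kappa\Bigl(\Phi(U)-\sum_{U'\text{ child of }U}\Phi(U')\Bigr).
\]
These terms telescope. By \eqref{eq:superadditive} and \eqref{eq:phirange}, their sum is at most $2\kappa\,\Phi(W)\le4\kappa\ln(2n)\cyc(x)$.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
For every feasible solution $x$ to \eqref{eq:lp}, there is an integral solution of cost at most
\[
c(x)\ +\ 16\,\ln(2n)\,\ln\log_2(2n)\cdot\cyc(x).
\]
For rational $c$ and $x$, an integral solution of cost at most $c(x)+O(\log n\log\log n)\cdot\cyc(x)$ can be computed in polynomial time.
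\end{theorem}

\begin{proof}
Delete all edges with $x_e=0$, and apply Lemma~\ref{lem:main} to the price function of Lemma~\ref{lem:prices}.
This proves the first claim because $8\kappa=16\ln\log_2(2n)$.

For the algorithm, note that $\ell$ is an optimum dual solution of a minimum-cost circulation problem,
that fewer than $n$ sets are split in the proof of Lemma~\ref{lem:prices},
and that there are fewer than $n$ candidates $S_\tau$ in the proof of Lemma~\ref{lem:cut}.
For each candidate, the right-hand side of \eqref{eq:cut} is at least $\kappa M\eta(\frac1{2n})$,
so we can evaluate it within a factor $2$ in polynomial time.
Hence we can find a set that satisfies \eqref{eq:cut} up to a constant factor.
\end{proof}

\begin{corollary}\label{cor:main}
Every instance of $k$-ATSPP satisfies
\[
\opt\ \le\ \lp\ +\ 16\,\ln(2n)\,\ln\log_2(2n)\cdot\bigl(\lp-k\cdot d(s,t)\bigr).
\]
In particular, the integrality ratio is $O(\log n\log\log n)$, independently of $k$,
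and there is a polynomial-time $O(\log n\log\log n)$-approximation algorithm that uses exactly $k$ walks.
\end{corollary}

\begin{proof}
Let $x$ be an optimum LP solution. It can be computed in polynomial time because the separation problem is a minimum cut problem.
If $h$ is a circulation with $0\le h\le x$, then $x-h$ is an $s$-$t$-flow of value $k$ and thus costs at least $k\cdot d(s,t)$.
So $\cyc(x)\le\lp-k\cdot d(s,t)$, and the claims follow from Theorem~\ref{thm:main}.
\end{proof}

Together with the result of \cite{ChrT26}, the integrality ratio is therefore $O(\min\{k,\ \log n\log\log n\})$.

We remark that better prices alone cannot give a constant.
Suppose that $G[W]$ is a bidirected path with $m$ edges in each direction, with unit costs and $x_e=\frac12$,
and that there are no shortcuts through roots.
Then every bidirected subpath of length $j$ must contain an edge of price at least $2j$.
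So at least $\lfloor m/j\rfloor$ edges have such a price, and every sufficient price function has $\lambda(x)=\Omega(m\log m)$, while $\cyc(x)=m$.
In this example one should add the whole path to $Q$ in a single step. This is what we do next.

\section{Node-weighted and unweighted instances}\label{sec:nodeweighted}

An instance is \emph{node-weighted} if there are numbers $c_v\ge0$ for $v\in V$ with $c(v,w)=c_v+c_w$ for all $(v,w)\in E$.
Unweighted digraphs are the case $c_v=\frac12$ for all $v$.
For such instances we can choose a good order without knowing any LP solution.
We no longer assume that $G$ is a support graph.

\begin{theorem}\label{thm:nodeweighted}
For every node-weighted instance of \eqref{eq:lp}, an integral solution of cost at most
\[
\lp\ +\ 3\sum_{v\in W}2c_v
\]
can be found in polynomial time, using only strongly connected components, shortest paths, and one minimum-cost flow computation.
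\end{theorem}

\begin{proof}
Start with $Q=R$ and repeat the following until $Q=V$.
Take a sink component $U$ of $G[V\setminus Q]$.
Choose $p,q\in U$ such that the distance from $p$ to $q$ in $(G[U],c)$ is maximum, and let $P$ be a shortest $p$-$q$-path in $G[U]$.
Append the vertices of $P$ to the order, from $q$ back to $p$, and add them to $Q$.
At the end, apply Proposition~\ref{prop:rounding} to the resulting order.

For the analysis, let $x$ be an optimum LP solution.
We accompany the algorithm by partial solutions, beginning with $(R,x,x)$ and applying Lemma~\ref{lem:step} with $F=\emptyset$ in each iteration.
By the last statement of that lemma, $a$ agrees with $x$ on all pairs with both endpoints in $V\setminus Q$.
As $U$ is a sink component of $G[V\setminus Q]$, this gives
\[
a(U\times Q)\ =\ a(\delta^+(U))\ \ge\ 1 .
\]
So we can choose $f$ with support in $U\times Q$.
By the choice of $p$ and $q$, we have $d(u,p)\le c(P)$ and $d(q,u)\le c(P)$ for all $u\in U$. Hence
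\[
\Delta\ \le\ 3\,c(P)\ \le\ 3\sum_{v\in V(P)}2c_v .
\]
The vertex sets of the paths $P$ form a partition of $W$.
Thus the final flow $z$ satisfies \eqref{eq:compatible} and $d(z)\le\lp+3\sum_{v\in W}2c_v$.
\end{proof}

If $b(v)=0$ for all $v\in W$, then every feasible $x$ has $x(\delta^-(v))=x(\delta^+(v))\ge1$ for $v\in W$,
and therefore $\lp\ge\sum_{v\in W}2c_v$. This yields:

\begin{corollary}
For node-weighted instances of $k$-ATSPP, with arbitrary $k$, the integrality ratio is at most $4$,
and there is a combinatorial polynomial-time $4$-approximation algorithm.
The same holds for ATSP and for its multi-depot version.
In unweighted digraphs, the solution has at most $\lp+3|W|$ edges.
\end{corollary}

\end{document}
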